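\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\title{Canard points from fluxes of smallest support:\\
one lemma, the mode criterion, and a bound of six reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

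\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the mode criterion of Beldiman and
Halanay. The criterion concerns planar slow--fast mass-action networks with a
positive balanced flux, and detects their canard points by means of a
sign-meeting pair of elementary modes and a mode carrying a fold. Our proof
does not expand a canard flux over the extreme rays of the flux cone. It
prescribes the values of $d$ linear forms and takes a flux of smallest support
with these values. For $d=1$ this flux is the fold mode, and for $d=2$ it is a
mixture of the sign-meeting pair. For $d=3$ the same step shows that a minimal
canard network has at most six reactions, at every molecularity. This bound is
sharp. The general bound known before was twelve, and six had been obtained
only for molecularity at most three, by computer enumeration.
\end{abstract}

\medskip
\noindent\textbf{Keywords:} canard point, mass-action kinetics, elementary flux
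modes, minimal networks.

\smallskip
\noindent\textbf{MSC 2020:} 34E17 (primary); 92C42, 52B11 (secondary).

\section{Introduction}

\paragraph{Canards.}
In a planar slow--fast system, the small cycles created by a Hopf bifurcation
may grow into relaxation oscillations while a parameter hardly moves. This
canard explosion was found by Beno\^it, Callot, Diener and Diener
\cite{BCDD}, and it occurs in chemical models such as the Oregonator
\cite{BronsBarEli}. Krupa and Szmolyan \cite{KS} derived its onset from
conditions on a few derivatives of the vector field at one point, the
\emph{canard point}.

\paragraph{Canards in reaction networks.}
Minimal networks have been studied for multistationarity \cite{JoshiShiu} and
for Hopf bifurcations \cite{BanajiBoros}. Beldiman and Halanay \cite{BH} took
up the corresponding problem for canard points. Their central theorem, the
\emph{mode criterion} \cite[Thm.~7.2]{BH}, decides the existence of a canard
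point from the elementary flux modes \cite{SchusterHilgetag} of the network.
They deduce that three modes, and thus twelve reactions, always suffice. For
molecularity at most three they examine millions of candidates by computer, and
find that six reactions suffice. Their sequel \cite[Thm.~4.2]{BH2} proves the
criterion again, for several slow species, by the same method and with the same
bound of twelve.

\paragraph{Setting.}
A \emph{network} $G$ is a finite set of reactions between a fast species X and
a slow species Y, and a \emph{subnetwork} is a subset of $G$. The reactant of
$r\in G$ is $a_r\X+b_r\Y$, and its net production of X and Y is $(N_r,M_r)$.
Rate constants $k_r>0$ give the system $\dot x=f$, $\dot y=\eps\beta$, where
\[
  f=\sum_rN_rk_rx^{a_r}y^{b_r},\qquad \beta=\sum_rM_rk_rx^{a_r}y^{b_r}.
\]
The molecularity is arbitrary throughout.

\paragraph{Main results.}
We prove the mode criterion in full (Theorem~\ref{thm:modes}), together with
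its consequences for three modes and for minimality
(Corollary~\ref{cor:three}). The only tool is a \emph{reduction lemma}
(Lemma~\ref{lem:reduce}), whose proof is a single subtraction. The same lemma
gives the sharp bound of six reactions (Theorem~\ref{thm:six}). It also shows
that the six types of minimal network found by enumeration in
\cite[Table~2]{BH} are the only possible ones at any molecularity
(Proposition~\ref{prop:types}). None of these proofs uses a cited result or a
computer. We do not recompute the counts or the criticality labels of that
table.

\paragraph{What is new.}
The argument of \cite{BH,BH2} first identifies the modes with the extreme rays
of a pointed cone, and the positive fluxes with its relative interior. It then
expands a flux over all the modes, and uses Carath\'eodory's theorem to discard
all but two. The bound of six requires the enumeration in addition. Here one
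choice of smallest support replaces all of these steps. The modes appear only
at the end, when the space of fluxes has shrunk to a line or a plane. The gain
comes from discarding reactions instead of modes. In particular, the size of a
minimal network is then a matter of counting equations: three for the balance
and three for the signs.

\paragraph{Relation to linear programming.}
The subtraction is classical. It produces basic feasible solutions of linear
programs, and it is the step behind Carath\'eodory's theorem \cite{Schrijver}.
Rockafellar \cite{Rockafellar} and M\"uller and Regensburger \cite{MR} use it
to decompose vectors into elementary ones. Closest in spirit is the bound of
de Groot et al.\ \cite{deGroot} on the number of active modes of an optimal
metabolic flux by the number of constraints. Our contribution is its use for
canard points. The definitions and the flux formulation below are those of
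\cite{BH}, in the coordinates of Clarke \cite{Clarke}. The easy direction of
the criterion also follows \cite{BH}, with two successive perturbations merged
into one.

\paragraph{Organisation.}
Section~\ref{sec:flux} passes to fluxes, and Section~\ref{sec:reduce} contains
the lemma. The mode criterion is proved in Section~\ref{sec:modes}, and the
results on minimal networks in Section~\ref{sec:minimal}.
Section~\ref{sec:disc} applies the lemma to the criticality and to several slow
species.

\section{Canard points and fluxes}\label{sec:flux}

\begin{definition}
A \emph{canard point} is a point of $\R^2_{>0}$ at which
\[
  f=f_x=\beta=0,\qquad f_{xx}\neq0,\qquad f_y\beta_x<0 .
\]
A network \emph{has a canard point}, or is a \emph{canard network}, if such a
point exists for some rate constants. It is \emph{minimal} if, in addition, no
proper subnetwork has one.
\end{definition}

Let $(a)_i=a(a-1)\cdots(a-i+1)$, with $(a)_0=1$. On $\R^G$ consider the linear
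forms
\[
  n_{ij}(v)=\sum_rN_r(a_r)_i(b_r)_jv_r,\qquad
  m_{ij}(v)=\sum_rM_r(a_r)_i(b_r)_jv_r .
\]
Let $B$ be the matrix with the three rows $n_{00},n_{10},m_{00}$, and let $B_W$
consist of its columns in $W\subseteq G$. Put
\[
  p=(n_{01},m_{10}),\qquad \Omega=\{(\varphi,\psi):\varphi\psi<0\},\qquad
  K=\{v\in\R^G_{>0}:Bv=0\}.
\]
A vector $v\ge0$ with $Bv=0$ is a \emph{balanced flux}. It is \emph{admissible}
if also $p(v)\in\Omega$ and $n_{20}(v)\neq0$. We allow zero entries, so that
all subnetworks are treated at once.

At a point $(x,y)>0$, the fluxes $v_r=k_rx^{a_r}y^{b_r}$ satisfy
\[
  (f,\ xf_x,\ \beta,\ yf_y,\ x\beta_x,\ x^2f_{xx})
  =(n_{00},\ n_{10},\ m_{00},\ n_{01},\ m_{10},\ n_{20})(v).
\]
Moreover, any positive $v$ occurs, namely at $(1,1)$ with $k=v$. Applying this
to a subnetwork $W$ gives
\begin{equation}\label{eq:dict}
  W\text{ has a canard point}\iff W\text{ is the support of an admissible flux.}
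\end{equation}

\begin{definition}
An \emph{elementary mode}, or \emph{mode}, is a nonzero balanced flux whose
support is minimal under inclusion among those of nonzero balanced fluxes. A
mode $z$ \emph{carries a fold} if $n_{20}(z)\neq0$. Modes $e,e'$, not
necessarily distinct, are \emph{sign-meeting} if $p(se+s'e')\in\Omega$ for some
$s,s'\ge0$.
\end{definition}

\section{The reduction lemma}\label{sec:reduce}

For a balanced flux $w$, define the vector space
\[
  V(w)=\{h\in\ker B:\ \supp h\subseteq\supp w\}.
\]
If $\dim V(w)=1$, then $w$ is a mode, because every nonzero element of $V(w)$
is a multiple of $w$.

\begin{lemma}[Reduction]\label{lem:reduce}
Let $v$ be a balanced flux and $\ell:\R^G\to\R^d$ a linear map. There is a
balanced flux $w$ with $\supp w\subseteq\supp v$ and $\ell(w)=\ell(v)$ such
that $\ell$ is injective on $V(w)$. In particular, $\dim V(w)\le d$.
\end{lemma}

\begin{proof}
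Among the balanced $w$ with $\supp w\subseteq\supp v$ and $\ell(w)=\ell(v)$,
take one with the fewest nonzero entries. Suppose that $\ell(h)=0$ for some
nonzero $h\in V(w)$. After a change of sign, $h$ has a positive entry. For
$t=\min\{w_r/h_r:h_r>0\}$, the vector $w-th$ is another candidate and has fewer
nonzero entries, a contradiction.
\end{proof}

\section{The mode criterion}\label{sec:modes}

\begin{theorem}[Mode criterion]\label{thm:modes}
Suppose $K\neq\emptyset$. Then $G$ has a canard point if and only if there are
sign-meeting modes $e,e'$ and a mode $z$ that carries a fold.
\end{theorem}

\begin{proof}
($\Rightarrow$) Let $v$ be admissible. Lemma~\ref{lem:reduce} with
$\ell=n_{20}$ gives a balanced $z$ with $n_{20}(z)\neq0$ and $\dim V(z)=1$.
This is the fold mode.

With $\ell=p$ it gives a balanced $w$ with $p(w)\in\Omega$ and
$\dim V(w)\in\{1,2\}$. If the dimension is $1$, take $e=e'=w$. If it is $2$,
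the nonnegative points of the line $\{h\in V(w):\sum_rh_r=1\}$ form a segment
$[e,e']$, which contains a positive multiple of $w$. At each end some
coordinate in $\supp w$ vanishes, since otherwise the segment would extend
further. So $V(e)$ and $V(e')$ are proper subspaces of the plane $V(w)$, and
$e,e'$ are modes. They are sign-meeting because $p(w)\in\Omega$.

($\Leftarrow$) Take $u\in K$, and $w=se+s'e'$ with $s,s'\ge0$ and
$p(w)\in\Omega$. For small $t>0$, the flux $v_t=w+tz+t^2u$ lies in $K$ and has
$p(v_t)\in\Omega$. The polynomial $t\mapsto n_{20}(v_t)$ has the nonzero
coefficient $n_{20}(z)$, and hence at most two roots. So some $v_t\in K$ is
admissible, and \eqref{eq:dict} applies.
\end{proof}

Call $(e,e',z)$ as in the theorem a \emph{canard triple}. Its \emph{carrier} is
the subnetwork $\supp(e+e'+z)$. The next statement recovers
\cite[Cors.~7.3 and~7.4]{BH}.

\begin{corollary}[Three modes]\label{cor:three}
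Every carrier is a canard network, and every canard network contains a carrier.
Hence the minimal canard networks are exactly the carriers that contain no
smaller carrier.
\end{corollary}

\begin{proof}
The modes of a subnetwork $W$ are the modes of $G$ supported in $W$. If $W$ is
a carrier, then $e+e'+z$ is a balanced flux that is positive on $W$. If $W$ is
a canard network, \eqref{eq:dict} supplies such a flux. In both cases
Theorem~\ref{thm:modes} applies to $W$.
\end{proof}

Two modes are enough if a member of the pair carries a fold, or if $z$ is
sign-meeting with a member of the pair: then a canard triple can be formed
with a repeated mode.

\section{Minimal networks}\label{sec:minimal}

\begin{theorem}[Six reactions]\label{thm:six}
Every canard network contains a canard network of at most six reactions.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:reduce} to an admissible flux, with
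$\ell=(n_{01},m_{10},n_{20})$. The resulting $w$ is admissible, so
$W=\supp w$ has a canard point, and
\[
  |W|=\rank B_W+\dim V(w)\le3+3 .\qedhere
\]
\end{proof}

\begin{example}[Six reactions are needed]\label{ex:six}
The following is a variant of \cite[Ex.~8.3]{BH}:
\[
  \Y\to2\Y,\quad 0\to\X,\quad \X\to0,\quad \X+\Y\to\X,\quad
  \X+\Y\to2\X+\Y,\quad 2\X\to3\X .
\]
Number the reactions in this order. The equations $Bv=0$ are equivalent to
$v_1=v_4$, $v_2=v_6$ and $v_3=v_5+2v_6$, and
$(n_{01},m_{10},n_{20})=(v_5,-v_4,2v_6)$. A balanced flux is therefore
admissible exactly when $v_4,v_5,v_6>0$, and then all six entries are positive.
By \eqref{eq:dict}, this is a minimal canard network.
\end{example}

\begin{proposition}[Types]\label{prop:types}
Let $W$ be a minimal canard network, and let $\mu$ be the least number of
distinct modes in a canard triple of $W$. Then $(\rank B_W,|W|,\mu)$ is one of
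\[
  (3,4,1),\quad(3,5,2),\quad(3,6,2),\quad(3,6,3),\quad(2,3,1),\quad(2,4,2).
\]
\end{proposition}

\begin{proof}
We work in the network $W$. By minimality, the flux $w$ in the proof of
Theorem~\ref{thm:six} has support $W$. So $(n_{01},m_{10},n_{20})$ is injective
on $V(w)=\ker B_W$, and $\delta=|W|-\rank B_W$ is $1$, $2$ or $3$.

Since $n_{20}(w)\neq0$, the row $(N_r)$ is nonzero. As observed in
\cite[Sec.~3]{BH}, the row $(N_ra_r)$ cannot equal $c\,(N_r)$, for then
$n_{20}(w)=c(c-1)n_{00}(w)=0$. Hence $\rank B_W\ge2$. If the rank is $2$, then
$M_r=\alpha N_r+\gamma N_ra_r$ for some $\alpha,\gamma$ and all $r$, so
$m_{10}=(\alpha+\gamma)n_{10}+\gamma n_{20}$. On $V(w)$ this reads
$m_{10}=\gamma n_{20}$, and injectivity forces $\delta\le2$.

It remains to find $\mu$. If $\delta=1$, then $w$ is a mode and $\mu=1$. If
$\delta\ge2$, Lemma~\ref{lem:reduce} with $\ell(h)=\sum_rh_r$ gives a nonzero
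balanced flux on a proper subset of $W$, so no mode has support $W$. By
Corollary~\ref{cor:three}, every canard triple has carrier $W$, and therefore
$\mu\in\{2,3\}$. If $\delta=2$, the segment in the proof of
Theorem~\ref{thm:modes} writes $w$ as a nonnegative combination of two modes.
They are sign-meeting, and one of them carries a fold because
$n_{20}(w)\neq0$. So $\mu=2$ in this case.
\end{proof}

These six types are the rows of \cite[Table~2]{BH}, according to which each of
them occurs at molecularity three. Higher molecularity thus produces no further
type.

\section{Discussion}\label{sec:disc}

\paragraph{Criticality.}
By \cite[Thm.~3.1(c)]{BH}, which is used only to interpret this paragraph, the
Krupa--Szmolyan coefficient $A$ at a canard point has the sign of
\[
  Q=(m_{10}n_{11}-m_{01}n_{20})\,n_{20}+n_{01}\,(m_{20}n_{20}-m_{10}n_{30})
\]
at its fluxes. Although $Q$ is cubic, it can be preserved at the cost of one
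more reaction. Let $v$ be admissible, with
$(n_{01},m_{10},n_{20})(v)=(\varphi,\psi,\chi)$. Wherever these three forms
take these values, $Q$ agrees with the linear form
\[
  \lambda=\psi\chi\,n_{11}-\chi^2m_{01}+\varphi\chi\,m_{20}-\varphi\psi\,n_{30}.
\]
Lemma~\ref{lem:reduce} with $\ell=(n_{01},m_{10},n_{20},\lambda)$ gives an
admissible $w$ with $Q(w)=Q(v)$ and $|\supp w|\le3+4$. So every sign of $A$
that a network admits already occurs in a subnetwork of at most seven
reactions.

Seven can be necessary. Add $2\Y\to\Y$ to Example~\ref{ex:six} as a seventh
reaction. The first balance equation becomes $v_1=v_4+v_7$, and admissibility
still means $v_4,v_5,v_6>0$. On balanced fluxes $n_{11}=v_5$, $m_{01}=-v_7$ and
$m_{20}=n_{30}=0$, so
\[
  Q=2v_6\,(2v_6v_7-v_4v_5).
\]
Admissible fluxes with $Q>0$ exist, and each of them uses all seven reactions.

\paragraph{Extensions.}
Apart from \eqref{eq:dict}, the proofs of Theorems~\ref{thm:modes}
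and~\ref{thm:six} use only that $B$ has three rows and that $p$ and $n_{20}$
are linear. For one fast species, several slow species and one slow direction,
the first step in the proof of \cite[Thm.~4.2]{BH2} gives a condition of the
same form. A canard point exists exactly when some positive $v$ in the kernel
of a three-row matrix has $n_{20}(v)\neq0$ and $p_i(v)\in\Omega$ for some slow
species $i$, where each $p_i$ is a linear map to $\R^2$. Our argument, applied
to each $p_i$, therefore proves the mode criterion in that setting as well, and
lowers its bound from twelve reactions to six. For fast subnetworks of higher
rank the fold condition is in general nonlinear in the fluxes \cite{BH2}, and
the argument does not apply as it stands.

\end{document}
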